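\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\title{Torsion in the algebraic cobordism\\ of principal bundles}
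\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every even-dimensional complex bordism class of $BG$ is an
integral combination of smooth projective varieties with principal
$G$-bundles, when $G$ is $\Or_r$, $\SO_{2m+1}$ or an elementary abelian group.
The classes that cannot be reached from a maximal torus are obtained from Chern
classes of vector bundles on singular quotients of projective spaces. We also
settle the orthogonal case of the question of Lee and Pandharipande whether the
double point cobordism of $G$-bundles is dual to $MU^*(BG)$ for classical $G$.
The duality map is not injective for $\Or_r$ ($r\geq2$) or $\SO_r$ ($r\geq3$),
and among these groups it fails to be surjective exactly for $\SO_{2m}$.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Milnor, the complex bordism ring $MU_*$ is generated by smooth
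projective varieties. Levine and Pandharipande \cite{LevP} showed that double
point degenerations supply all the relations among them. Lee and Pandharipande
\cite{LeeP} extended this picture to varieties with a vector bundle, and so
obtained an algebraic model of $MU_*(B\GL_r)$. Following a suggestion of Maulik,
they proposed to study the groups $\omega_{*,G}$ defined in the same way from
principal $G$-bundles. They asked whether $\omega_{*,G}$ is dual to $MU^*(BG)$
for the classical groups.

Preygel \cite{Pr} gave a positive answer after inverting the torsion index of
$G$. This leaves the orthogonal groups at the prime $2$. Their bordism contains
much torsion, represented by manifolds such as $\R\Pb^5\times\R\Pb^3$, and it is
not evident that such a class has any algebraic representative. In this paper we
construct the missing varieties and answer the duality question for the
orthogonal groups.

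\subsection*{Summary of results}

Section \ref{LensSect} contains the geometric construction. Theorem \ref{Lens}
says that a product of two lens spaces, with its natural
$\mu_p\times\mu_p$-cover, is homologous modulo $p$ to a smooth projective
variety with such a cover. The variety is a resolution of a cycle representing a
Chern class on a singular variety $X$. The relevant element of $K_0(X)$ comes
from $K_2$ of a smooth open subset by two Mayer--Vietoris boundary maps.

Section \ref{GenSect} is topological. Theorem \ref{Good} implies that the
bordism of $B\mu_p^r$ and of $B\Or_r$ is generated by products of lens spaces
and complex projective spaces. The proof comes down to showing that two
determinantal ideals are radical.

Section \ref{AppSect} has two main results. Theorem \ref{Milnor} states that the
realization map
$$\rho_G:\omega_{n,G}\to MU_{2n}(BG)$$
is surjective for all $n$ if $G$ is $\Or_r$, $\SO_{2m+1}$, or a finite group with
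elementary abelian Sylow subgroups. Theorem \ref{Duality} answers the question of
Lee and Pandharipande. The map from $\omega_{*,G}$ to the continuous dual of
$MU^*(BG)$ is surjective but not injective for $\Or_r$ ($r\geq2$) and
$\SO_{2m+1}$ ($m\geq1$), and it is neither for $\SO_{2m}$ ($m\geq2$). The failure
of injectivity is elementary. Theorem \ref{Milnor} shows how large the failure
is: for $\Or_r$ and $\SO_{2m+1}$, every torsion class of $MU_{2*}(BG)$ is realized
by an element of the kernel.

We do not prove that $\rho_G$ is injective, and we do not prove that it is
surjective for $\SO_{2m}$. In particular, we do not compute the groups
$\omega_{*,\Or_r}$ completely.

\subsection*{Related work}

The closest earlier work is \cite{LeeP}, which treats $\GL_r$, and \cite{Pr}.
The latter compares $\omega_{*,G}$ with the theory for a maximal torus and proves
the duality, formulated with $\Omega^*(BG)$, for reductive $G$ with the torsion
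index inverted. This settles the question for $\SL_r$ and $\Sp_{2m}$. Example
\ref{Conic} shows that the maximal torus does not suffice integrally.

Products of two lens spaces are quotients of the complex manifolds of Calabi and
Eckmann \cite{CE}, which are not algebraic beyond dimension one. The use of
vector bundles on a singular variety to produce cycles that miss the singular
locus is familiar from the theory of zero-cycles; see \cite{LW}.

The bordism of elementary abelian groups was computed by Johnson and Wilson
\cite{JW}. For odd $p$, Hanke \cite{Ha} proved that it is generated by products
of lens spaces, so that consequence of Theorem \ref{Good} is not new. Wilson
\cite{Wi} computed $MU^*(B\Or_r)$ by decomposing $H^*(B\Or_r;\F_2)$ into pieces
that are free over the first few Milnor operations. The filtration of Section
\ref{GenSect} is modelled on these works. We prove what we need directly, because
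we require explicit manifolds as generators, also at the prime $2$.

\subsection*{Conventions}

Varieties and algebraic groups are defined over $\C$, and we identify them with
their spaces of complex points when we apply a topological functor. Principal
bundles are locally trivial in the \'etale topology. The letter $p$ denotes a
prime. Homology and cohomology have coefficients in $\F_p$ unless others are
shown.

\section{Background}

Here we fix the definitions and collect the tools from $K$-theory and homotopy
theory that will be used later.

\subsection{Cobordism of principal bundles}\label{CobSubSect}

Let $G$ be a linear algebraic group. Following \cite{LeeP}, the group
$\omega_{n,G}$ is generated by pairs $[Y,P]$, where $Y$ is a smooth projective
variety of pure dimension $n$ and $P$ is a principal $G$-bundle on $Y$. Disjoint
union gives the sum, and the other relations are as follows. Let $W$ be smooth
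projective of dimension $n+1$ with a $G$-bundle. Let $W\to\Pb^1$ have a smooth
fibre $Y$, and a fibre that is the sum of two smooth divisors $D_1,D_2$ meeting
transversally in $D$. Then
$$[Y]=[D_1]+[D_2]-[\Pb_D(\Oc\oplus\Oc(D_1))],$$
where each term carries the bundle pulled back from $W$.

This relation holds in the algebraic cobordism of $W$ \cite{LevP}, and hence in
$MU_{2n}(W)$ \cite{LM}. Pushing it forward to $BG$, we see that there is a
\emph{realization map}
$$\rho_G:\omega_{n,G}\to MU_{2n}(BG).$$
It is compatible with products and with homomorphisms of groups. Its image is an
$MU_*$-submodule by Milnor's theorem \cite[Chapter VII]{St}.

For a CW complex $Z$ with finite skeleta, let $D_n(Z)$ be the group of
$MU^*$-linear maps $MU^{\mathrm{even}}(Z)\to MU^*$ that lower degrees by $2n$ and
vanish on the kernel of restriction to some skeleton. This group is torsion free.
The Kronecker pairing gives a map $MU_{2n}(Z)\to D_n(Z)$, which is bijective if
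$H_*(Z;\Z)$ is free and concentrated in even degrees. Composing with $\rho_G$, we
get the \emph{duality map}
$$\delta_G:\omega_{*,G}\to D_*(BG).$$
We take the question of \cite{LeeP} to ask whether $\delta_G$ is bijective.

\subsection{\texorpdfstring{$K$}{K}-theory of singular varieties}

For a quasi-projective variety $Y$, possibly singular, there is a natural
multiplicative map from the algebraic $K$-theory spectrum of $Y$ to its
topological $K$-theory spectrum; see \cite{FW}. We denote the induced maps
$K_i(Y)\to K^{-i}_{\mathrm{top}}(Y)$ by $\xi\mapsto\xi^{\mathrm{top}}$, and the
Bott class by $\beta\in K^{-2}_{\mathrm{top}}(\mathrm{pt})$.

An open cover $Y=Y^+\cup Y^-$ gives a homotopy Cartesian square of $K$-theory
spaces \cite[Theorem 8.1]{TT}. We therefore have boundary maps
\begin{equation}\label{MV}
\partial:K_{i+1}(Y^+\cap Y^-)\to K_i(Y)\qquad(i\geq0),
\end{equation}
compatible with their topological counterparts.

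\begin{lem}\label{Bott}
If $\xi\in K_0(Y)$ is a torsion element, then there is $\kappa\in K_2(Y)$ with
$\kappa^{\mathrm{top}}=\beta\,\xi^{\mathrm{top}}$.
\end{lem}
\begin{proof}
Choose a positive multiple $m$ of $4$ with $m\xi=0$. The mod $m$ Moore spectrum
then has a unital multiplication, which we fix. Write $d$ for the Bockstein from
mod $m$ to integral coefficients, and choose $\xi'\in K_1(Y;\Z/m)$ with
$d\xi'=\xi$. A suitable primitive $m$th root of unity gives a Bott element
$b\in K_2(\C;\Z/m)$ for which $b^{\mathrm{top}}$ is the reduction of $\beta$
\cite{Br}. Put $\kappa=d(b\xi')$. Since the multiplication is unital,
$(b\xi')^{\mathrm{top}}=\beta\,\xi'^{\mathrm{top}}$. Since $d$ commutes with
multiplication by the integral class $\beta$, the claim follows.
\end{proof}

\subsection{The Adams spectral sequence}

Let $E=\Lambda[Q_0,Q_1,\dots]$ be the exterior algebra over $\F_p$ on the Milnor
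operations. Our $E$-modules are graded, bounded below and of finite type. We
abbreviate $\Ext_E^{*,*}(N,\F_p)$ to $\Ext(N)$. This is a module over
$\Ext(\F_p)=\F_p[v_0,v_1,\dots]$, and ``generate'' always refers to this
structure. Its part in homological degree zero is the space $\Hom_E(N,\F_p)$ of
$E$-linear functionals. For example, a closed stably complex manifold mapping to
$Z$ gives an $E$-linear functional on $H^*(Z)$, namely its fundamental class.

\begin{lem}\label{Filt}
Let $N$ have a finite filtration by $E$-submodules. Suppose that for every step
$N''\subset N'$ we are given $E$-linear functionals on $N$ that vanish on $N''$
and whose restrictions generate $\Ext(N'/N'')$. Then all these functionals
together generate $\Ext(N)$.
\end{lem}
\begin{proof}
Use induction along the filtration and the exact sequences of modules
$\Ext(N/N')\to\Ext(N/N'')\to\Ext(N'/N'')$.
\end{proof}

\begin{lem}\label{Adams}
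Let $Z$ be a CW complex with finite skeleta, and let $M_\alpha\to Z$ be maps from
closed stably complex manifolds whose fundamental classes generate
$\Ext(H^*(Z))$. Then the $M_\alpha$ generate $MU_*(Z)_{(p)}$ over $(MU_*)_{(p)}$.
\end{lem}
\begin{proof}
The Adams spectral sequence for $BP_*(Z)$ has $E_2$-term $\Ext(H^*(Z))$. It is a
module over the spectral sequence for $BP_*$, which collapses
\cite[Section 3.1]{Ra}. By assumption the $E_2$-term is generated by permanent
cycles detecting the $M_\alpha$. Hence the submodule that the $M_\alpha$ generate
has the same associated graded as $BP_*(Z)$. In each degree, $BP_*(Z)$ is a
finitely generated $\Z_{(p)}$-module on which the Adams filtration defines the
$p$-adic topology. So the $M_\alpha$ generate $BP_*(Z)$. As
$BP_*(Z)=BP_*\otimes_{MU_*}MU_*(Z)$, the graded Nakayama lemma finishes the proof.
\end{proof}

\section{Products of lens spaces}\label{LensSect}

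For $a\geq1$, let $L(a)=S^{2a-1}/\mu_p$ be the standard lens space. It is a
stably complex manifold with a principal $\mu_p$-bundle. This section is devoted
to the following theorem.

\begin{thm}\label{Lens}
Let $a,b\geq1$ and $n=a+b-1$. There is a smooth projective variety $Y(a,b)$ of
pure dimension $n$, not necessarily connected, with a principal $\mu_p^2$-bundle
such that
$$[Y(a,b)]=[L(a)\times L(b)]\in H_{2n}(B\mu_p^2;\F_p).$$
\end{thm}

\subsection{Cycles from vector bundles}

Chern classes of high degree give cycles that avoid a closed subset of small
dimension.

\begin{lem}\label{Move}
Let $X$ be a projective variety of dimension $n+k$, and let $B\subset X$ be a
closed subset with $\dim B<k$ and with smooth complement $U$. For every
$\zeta\in K_0(X)$, the image of $c_k(\zeta)$ under
$$H^{2k}(X;\Z)\cong H^{2k}(X,B;\Z)=H^{2k}_c(U;\Z)\cong H_{2n}(U;\Z)$$
is an integral combination of classes of projective subvarieties of $U$.
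\end{lem}
\begin{proof}
The first isomorphism holds because $B$ has no cohomology in degrees $\geq2k-1$.
Every vector bundle on $X$ is globally generated after an ample twist. So there
is a morphism $g$ from $X$ to a product of Grassmannians such that $\zeta$ is a
pullback along $g$. Therefore $c_k(\zeta)$ is an integral combination of classes
$g^*[\Sigma]$, where $\Sigma$ is a Schubert variety of codimension $k$.

By Kleiman's theorem \cite{Kl}, we may translate $\Sigma$ so that
$V=g^{-1}(\Sigma)$ misses $B$ and has dimension at most $n$. Then $g^*[\Sigma]$
comes from
$$H^{2k}_V(X;\Z)=H^{2k}_V(U;\Z)\cong H_{2n}(V;\Z),$$
and this group is generated by the $n$-dimensional components of the projective
variety $V$.
\end{proof}

\subsection{Construction of the cycles}

We now build the pair $(X,B)$ to which Lemma \ref{Move} will be applied. The
dimensions are chosen so that a certain power of a divisor class is a single
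monomial modulo $p$.

\begin{cons}\label{XCons}
Choose a power $q$ of $p$ with $q>n$, and set
$$r_1=q,\qquad s_1=q^2+a-1,\qquad r_2=q^3,\qquad s_2=q^4+b-1,$$
$$j=q+q^2+q^3+q^4.$$
For $i=1,2$ let
$$X_i=\Pb(\C^{r_i+1}\oplus\C^{s_i+1})/\mu_p,$$
where $\mu_p$ acts on $[v:w]$ by scaling $w$. This variety is covered by the open
subsets $X_i^+=\{v\neq0\}$ and $X_i^-=\{w\neq0\}$. The action is free over
$U_i=X_i^+\cap X_i^-$, so $U_i$ is smooth and carries a principal $\mu_p$-bundle.
Moreover, $U_i$ is the complement of the zero section in the line bundle
$\Oc(p,-p)$ on $M_i=\Pb^{r_i}\times\Pb^{s_i}$. Let $S_i\subset U_i$ be the circle
bundle $|v|=|w|$.

Put $X=X_1\times X_2$, define $U$, $M$ and $S$ as products in the same way, and
let $B=X\setminus U$. Then
$$\dim X=n+j+1,\qquad \dim B=\dim X-(q+1)<j+1.$$
The functions $\log(|w|/|v|)$ on the two factors give a homeomorphism
$U\cong S\times\R^2$. Collapsing $B$ therefore gives a map
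$$\pi:X\to X/B\cong S_+\wedge S^2.$$
\end{cons}

Let $H$ be the Hopf bundle on the sphere $S^2$, and put $\sigma=c_1(H)$. We
identify the topological $K$-theory and the cohomology of $U$ with those of $S$.

\begin{lem}\label{AlgK}
If $\xi\in K_0(U)$ is a torsion element, then there is $\zeta\in K_0(X)$ with
$$\zeta^{\mathrm{top}}=\pi^*\bigl(\xi^{\mathrm{top}}\boxtimes(H-1)\bigr).$$
\end{lem}
\begin{proof}
Take $\kappa\in K_2(U)$ as in Lemma \ref{Bott}. The cover of $X_1\times U_2$ by
the sets $X_1^\pm\times U_2$ and the cover of $X$ by the sets
$X_1\times X_2^\pm$ give boundary maps \eqref{MV}
$$K_2(U)\xrightarrow{\partial_1}K_1(X_1\times U_2)\xrightarrow{\partial_2}K_0(X).$$
In topology, the boundary map of the cover $X_i^\pm$ is, up to sign, the
suspension isomorphism followed by pullback along the collapse map
$X_i\to(S_i)_+\wedge S^1$. So $\partial_2\partial_1$ corresponds, up to sign, to
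$$K^{-2}_{\mathrm{top}}(S)=\widetilde K^0_{\mathrm{top}}(S_+\wedge S^2)
\xrightarrow{\pi^*}K^0_{\mathrm{top}}(X).$$
The first identification takes $\beta\,\xi^{\mathrm{top}}$ to
$\pm\,\xi^{\mathrm{top}}\boxtimes(H-1)$. We can therefore take
$\zeta=\pm\partial_2\partial_1\kappa$.
\end{proof}

Write $h_1,\dots,h_4$ for the hyperplane classes of the four factors of
$M=\Pb^{r_1}\times\Pb^{s_1}\times\Pb^{r_2}\times\Pb^{s_2}$. Consider the line
bundles
$$\Lc=\Oc(1,1,1,1),\qquad\Lc'=\Oc(2,0,1,1).$$

\begin{lem}\label{Digits}
In $H^*(M;\F_p)$ we have $c_1(\Lc')^j=0$, and $c_1(\Lc)^j$ is Poincar\'e dual to
$\mathrm{pt}\times\Pb^{a-1}\times\mathrm{pt}\times\Pb^{b-1}$.
\end{lem}
\begin{proof}
The bundle $\Lc'$ is pulled back from $\Pb^{r_1}\times\Pb^{r_2}\times\Pb^{s_2}$,
which has dimension $j-q^2+b-1<j$. This proves the first claim. Modulo $p$,
$$c_1(\Lc)^j=\prod_{e=1}^4\bigl(h_1^{q^e}+h_2^{q^e}+h_3^{q^e}+h_4^{q^e}\bigr).$$
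Recall that $a-1<q$ and $b-1<q$. In a nonzero term of the expansion, the exponent
$q^4$ must go to $h_4$. After that, $q^3$ must go to $h_3$, then $q^2$ to $h_2$,
and finally $q$ to $h_1$. Hence
$c_1(\Lc)^j=h_1^qh_2^{q^2}h_3^{q^3}h_4^{q^4}$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lens}]
Pull $\Lc$ and $\Lc'$ back to $U$, and let $\xi=[\Lc]-[\Lc']\in K_0(U)$. The $p$th
power of $\Lc'\otimes\Lc^{-1}=\Oc(1,-1,0,0)$ is trivial on $U$. So the nilpotent
element $\lambda=[\Lc'\otimes\Lc^{-1}]-1$ satisfies
$$0=(1+\lambda)^p-1=\lambda\cdot(p+\text{nilpotent}).$$
It follows that $\lambda$ is a torsion element, and so is $\xi=-[\Lc]\lambda$. Let
$\zeta\in K_0(X)$ be given by Lemma \ref{AlgK}.

For a line bundle $\mathcal N$ on $S$ with first Chern class $y$, the total Chern
class of $\mathcal N\boxtimes(H-1)$ is
$$\frac{1+y+\sigma}{1+y}=1+\frac{\sigma}{1+y}.$$
Since $\sigma^2=0$, we obtain
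$$c_{j+1}(\zeta)=(-1)^j\pi^*\bigl(\sigma\cdot(c_1(\Lc)^j-c_1(\Lc')^j)\bigr).$$
The corresponding class in $H_{2n}(U;\Z)$ is
$\pm(c_1(\Lc)^j-c_1(\Lc')^j)\cap[S]$. By Lemma \ref{Digits}, its reduction modulo
$p$ is, up to sign, the class of the part of $S$ that lies over
$\mathrm{pt}\times\Pb^{a-1}\times\mathrm{pt}\times\Pb^{b-1}$. This manifold is
$L(a)\times L(b)$, and the $\mu_p^2$-bundle of $U$ restricts to its natural one.

Lemma \ref{Move}, with $k=j+1$, now shows that $[L(a)\times L(b)]$ is a
combination of classes of projective subvarieties in $H_{2n}(U;\F_p)$. Modulo $p$
we may take the coefficients to be positive. Let $Y(a,b)$ be the disjoint union
of resolutions of these subvarieties, repeated according to the coefficients, with
the bundle pulled back from $U$.
\end{proof}

\section{Generators for the bordism of classifying spaces}\label{GenSect}

Our next goal is to show that Theorem \ref{Lens} provides enough varieties.

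\begin{defn}
A \emph{standard manifold} over $BG$ is a product
$$\Pb^{e_1}\times\cdots\times\Pb^{e_c}\times L(a_1)\times\cdots\times L(a_k),$$
with the $G$-bundle induced from its natural $(\Gm^c\times\mu_p^k)$-bundle along a
homomorphism $\Gm^c\times\mu_p^k\to G$. We call $G$ \emph{good at $p$} if the
fundamental classes of the standard manifolds generate $\Ext(H^*(BG))$.
\end{defn}

\begin{thm}\label{Good}
The group $\mu_p^r$ is good at $p$. The group $\Or_r$ is good at every prime.
\end{thm}

\subsection{Modules of differential forms}

Let $\Omega_r=\F_p[x_1,\dots,x_r]\otimes\Lambda[u_1,\dots,u_r]$ be the algebra of
differential forms on $\A^r_{\F_p}$, where $u_t=dx_t$. Let $Q_i$ act by
contraction with the vector field $\sum_tx_t^{p^i}\partial/\partial x_t$. Give
$x_t$ degree $2$ and $u_t$ degree $1$. Then
$$H^*(B\mu_p^r)\cong\Omega_r$$
as $E$-modules. For $p=2$ this identifies the monomial $x^\alpha u_I$ with
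$u^{2\alpha}\prod_{t\in I}u_t\in\F_2[u_1,\dots,u_r]$. The identification is not
multiplicative in that case, but it respects permutations of the variables.

There is a second grading, by \emph{form degree}, which we indicate by a
superscript. Each $Q_i$ lowers it by one. A \emph{rational subspace} is a linear
subspace $V\subset\A^r$ defined over $\F_p$. The vector fields above are tangent
to $V$, so the restriction of forms $\Omega_r\to\Omega(V)$ is $E$-linear.

Suppose that $y_1,\dots,y_k$ are linear coordinates on $V$ over $\F_p$. The
coefficient of $y^\alpha\,dy_1\cdots dy_k$ in $\omega|_V$ is an $E$-linear
functional of $\omega$, because a contraction on $V$ has no component of form
degree $k$. We call it a \emph{coefficient functional}.

\begin{prop}\label{Forms}
Let $N\subset\Omega_r$ be a bigraded $E$-submodule with the following property.
\begin{itemize}
\item[$(*)$] For $1\leq k\leq r$, every function in $N^0$ that vanishes on all
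rational subspaces of dimension $<k$ lies in $Q_0\cdots Q_{k-1}N^k$.
\end{itemize}
Then the coefficient functionals generate $\Ext(N)$.
\end{prop}
\begin{proof}
Let $J_k\subset N$ consist of the forms that restrict to zero on all rational
subspaces of dimension $<k$. Then $J_0=N$, $J_{r+1}=0$ and $N^k\subset J_k$. Fix
$k$ with $0\leq k\leq r$, and put
$$J=J_k/J_{k+1}\subset\bigoplus_{\dim V=k}\Omega(V),\qquad
E_k=\Lambda[Q_0,\dots,Q_{k-1}].$$
Let $W$ be the part of $J$ of form degree $k$. We claim that the action map
$\mu:E_k\otimes W\to J$ is bijective. This is clear for $k=0$, so let $k\geq1$.

The Moore determinant $\det(y_t^{p^i})_{0\leq i<k,\,1\leq t\leq k}$ is a nonzero
polynomial. So the vector fields of $Q_0,\dots,Q_{k-1}$ form a basis of the
tangent space at the generic point of each $V$ of dimension $k$. This has two
consequences. First, $Q_0\cdots Q_{k-1}$ is injective on $W$. Thus $\mu$ is
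injective on the socle of $E_k\otimes W$, and is therefore injective. Second, a
form on $V$ that is killed by $Q_0,\dots,Q_{k-1}$ is a function. So by $(*)$ the
image of $\mu$ contains the $E_k$-socle of $J$. Free $E_k$-modules are injective,
so the image of $\mu$ has a complement. The complement has zero socle, and hence
is zero. This proves the claim.

As $J$ is free over $E_k$, change of rings gives
$$\Ext(J)=\Ext_{\Lambda[Q_k,Q_{k+1},\dots]}(\F_p\otimes_{E_k}J,\F_p).$$
The module $\F_p\otimes_{E_k}J\cong W$ is concentrated in one form degree, so all
the $Q_i$ act trivially on it. Hence $\Ext(J)=\F_p[v_k,v_{k+1},\dots]\otimes W^\vee$
is generated by $W^\vee$. The coefficient functionals of the subspaces of
dimension $k$ vanish on $J_{k+1}$. They separate the elements of $W$, so they span
$W^\vee$. We conclude by Lemma \ref{Filt}.
\end{proof}

\begin{cor}\label{LensGen}
For $N$ as in Proposition \ref{Forms}, $\Ext(N)$ is generated by the restrictions
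to $N$ of the fundamental classes of standard manifolds over $B\mu_p^r$.
\end{cor}
\begin{proof}
A rational subspace with coordinates $y_1,\dots,y_k$ corresponds to an injective
homomorphism $\mu_p^k\to\mu_p^r$. Consider the standard manifold
$L(\alpha_1+1)\times\cdots\times L(\alpha_k+1)$ defined by this homomorphism. For
odd $p$, its fundamental class is, up to a unit, the coefficient functional of
$y^\alpha\,dy_1\cdots dy_k$.

For $p=2$, restriction in cohomology differs from restriction of forms only by
terms that lower the form degree. So the two functionals agree on forms of degree
at most $k$. The space $\Hom_E(N,\F_2)$ is graded by form degree, and by
Proposition \ref{Forms} its part of degree $k$ is spanned by the coefficient
functionals of subspaces of dimension $k$. Descending induction on $k$ shows that
the fundamental classes span $\Hom_E(N,\F_2)$, which generates $\Ext(N)$.
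\end{proof}

\subsection{Elementary abelian groups}

We will use the following facts about the ideal of $k\times k$ minors of a
$k\times r$ matrix over a polynomial ring, where $k\leq r$. Every component of its
zero set has codimension at most $r-k+1$. If equality holds for all components,
then the ideal has no embedded primes \cite{EN}.

\begin{lem}\label{Moore}
For $1\leq k\leq r$, the $k\times k$ minors of the matrix
$(x_t^{p^i})_{0\leq i<k,\,1\leq t\leq r}$ generate the ideal of all functions that
vanish on the rational subspaces of dimension $<k$.
\end{lem}
\begin{proof}
The Moore determinant of $k$ elements of $\overline{\F}_p$ vanishes exactly when
they are linearly dependent over $\F_p$. So the zero set of the minors is the union
of the rational subspaces of dimension $k-1$. These have codimension $r-k+1$, so it
is enough to check that the ideal is generically reduced.

The ideal is invariant under $\GL_r(\F_p)$. We may therefore consider the
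component $x_k=\cdots=x_r=0$. For $t\geq k$, the minor on the columns
$1,\dots,k-1,t$ is $x_t$ times a polynomial whose value at $x_t=0$ is, up to sign,
the $p$th power of the Moore determinant of $x_1,\dots,x_{k-1}$. This polynomial is
a unit at the generic point of the component. Hence the ideal is
$(x_k,\dots,x_r)$ at that point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Good} for $\mu_p^r$]
For $|I|=k$, the function $Q_0\cdots Q_{k-1}u_I$ is, up to sign, the minor on the
columns $I$. The $Q_i$ are linear over $\F_p[x_1,\dots,x_r]$. So Lemma \ref{Moore}
says that $\Omega_r$ satisfies $(*)$, and Corollary \ref{LensGen} applies.
\end{proof}

\subsection{Orthogonal groups}

Let $p=2$ for now. Restriction to the diagonal matrices identifies $H^*(B\Or_r)$
with the symmetric polynomials in $\F_2[u_1,\dots,u_r]\cong\Omega_r$. Dually,
$$A=\bigoplus_{r\geq0}H_*(B\Or_r)=\F_2[b_0,b_1,b_2,\dots],$$
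where the product is induced by orthogonal sum and $b_i$ generates $H_i(B\Or_1)$.
The monomials in the $b_i$ are dual to the monomial symmetric functions. The $Q_i$
act on $A$ by derivations, so they preserve the ideal
$$\mathfrak b=(b_0^2,b_2^2,b_4^2,\dots).$$

Let $N_r\subset H^*(B\Or_r)$ be the annihilator of $\mathfrak b$. It is a bigraded
$E$-submodule of $\Omega_r$, spanned by the monomial symmetric functions in
$u_1,\dots,u_r$ in which no even exponent, zero included, is repeated.
Equivalently, it consists of the symmetric forms in which the coefficient of each
$u_I$ vanishes on $x_s=x_t$ for all distinct $s,t\notin I$. Therefore $N_r$ is a
module over the ring $R$ of symmetric polynomials in $x_1,\dots,x_r$, and
$$N_r^0=\Delta R,\qquad\text{where }\Delta=\prod_{s<t}(x_s+x_t).$$

\begin{lem}\label{OrthStar}
The module $N_r$ satisfies $(*)$.
\end{lem}
\begin{proof}
Fix $k$ with $1\leq k\leq r$, and let $g(z)=\prod_t(z+x_t)$. The $R$-module
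$R[z]/(g)$ is free on $1,z,\dots,z^{r-1}$. Express the $k$ elements
$z,z^2,z^4,\dots,z^{2^{k-1}}$ in this basis, and let $\mathfrak a\subset R$ be the
ideal of $k\times k$ minors of the resulting matrix.

We first show that
\begin{equation}\label{MinorsHit}
\Delta\mathfrak a\subset Q_0\cdots Q_{k-1}N_r^k.
\end{equation}
For $0\leq e_1<\cdots<e_{r-k}<r$, the form
$$\omega=\sum_{|I|=k}u_I\det\bigl(x_t^{e_l}\bigr)_{1\leq l\leq r-k,\ t\notin I}$$
lies in $N_r^k$. By Laplace expansion, $Q_0\cdots Q_{k-1}\omega$ is the determinant
of the values of
$$z,z^2,z^4,\dots,z^{2^{k-1}},z^{e_1},\dots,z^{e_{r-k}}$$
at $x_1,\dots,x_r$. The evaluation map on $R[z]/(g)$ has determinant $\Delta$. So
$Q_0\cdots Q_{k-1}\omega$ is $\Delta$ times the minor complementary to
$e_1,\dots,e_{r-k}$. This proves \eqref{MinorsHit}.

Next we study the zero set $Z\subset\mathrm{Spec}\,R$ of $\mathfrak a$. View a
geometric point of $\mathrm{Spec}\,R$ as a monic polynomial $g$ of degree $r$. If
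$g\in Z$, then $g$ divides a nonzero additive polynomial of degree at most
$2^{k-1}$. After squaring repeatedly and rescaling, $g$ divides a polynomial
$$f=z^{2^{k-1}}+\sum_{i=0}^{k-2}a_iz^{2^i}.$$
Each $f$ has finitely many monic divisors, so $\dim Z\leq k-1$. By the bound on
the codimension, every component of $Z$ has dimension exactly $k-1$, and
$\mathfrak a$ has no embedded primes. If $g$ has a multiple root, then so does
$f$, which forces $k\geq2$ and $a_0=0$. Hence $Z\cap\{\Delta=0\}$ is empty or has
dimension at most $k-2$, and it contains no component of $Z$.

Where $\Delta\neq0$, the map $\A^r\to\mathrm{Spec}\,R$ is an \'etale cover, and
$\mathfrak a$ pulls back to the radical ideal of Lemma \ref{Moore}. So
$\mathfrak a$ is generically reduced, and therefore radical.

Finally, suppose that $\Delta h\in N_r^0$ vanishes on the rational subspaces of
dimension $<k$. Then $h$ vanishes on $Z\cap\{\Delta\neq0\}$, which is dense in $Z$.
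Hence $h\in\mathfrak a$, and \eqref{MinorsHit} gives $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Good} for $\Or_r$]
Suppose first that $p$ is odd. Then $H^*(B\Or_r)$ is the polynomial ring on the
Pontryagin classes, and it injects into the cohomology of $BT$ for a maximal torus
$T$. As it is concentrated in even degrees, $E$ acts trivially. So
$\Ext(H^*(B\Or_r))$ is generated by $H_*(B\Or_r)$, which is spanned by products of
complex projective spaces.

Now let $p=2$. The space $\Pb^{2e}$ with the hyperbolic bundle
$\Oc(1)\oplus\Oc(-1)$ is a standard manifold over $B\Or_2$. Its fundamental class
is $b_{2e}^2$. Indeed, it pairs to $1$ with $w_2^{2e}=(u_1u_2)^{2e}$, and the other
monomial symmetric functions of the same degree are divisible by $w_1$.

The ring $A$ is free over $\F_2[b_0^2,b_2^2,\dots]$. So
$\mathfrak b^c/\mathfrak b^{c+1}$ is a direct sum of copies of $A/\mathfrak b$,
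indexed by the monomials of degree $c$ in the elements $b_{2e}^2$, and this
decomposition respects the $Q_i$. Dually, $H^*(B\Or_r)$ has a finite filtration
whose $c$th quotient is a direct sum of shifted copies of $N_{r-2c}$, indexed by the
same monomials.

By Lemma \ref{OrthStar} and Corollary \ref{LensGen}, $\Ext(N_{r-2c})$ is generated
by standard manifolds over $B\Or_{r-2c}$. Multiply these by products of $c$ of the
manifolds $\Pb^{2e}$. The results are standard manifolds over $B\Or_r$. Their
fundamental classes lie in $\mathfrak b^c$, and they generate $\Ext$ of the $c$th
quotient. Lemma \ref{Filt} completes the proof.
\end{proof}

\section{Applications}\label{AppSect}

We return to the maps $\rho_G$ and $\delta_G$ of Section \ref{CobSubSect}.

\subsection{Milnor's theorem for principal bundles}

\begin{thm}\label{Milnor}
Let $G$ be $\Or_r$, or $\SO_{2m+1}$, or a finite group whose Sylow subgroups are
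elementary abelian. Then $\rho_G:\omega_{n,G}\to MU_{2n}(BG)$ is surjective for
every $n$.
\end{thm}
\begin{proof}
It is enough to prove surjectivity after localizing at each prime $p$. Suppose
that $G$ is good at $p$. A standard manifold of even dimension has an even number
of lens spaces among its factors. Group them in pairs, and replace each pair
$L(a)\times L(b)$ by the variety $Y(a,b)$ of Theorem \ref{Lens}. We get a smooth
projective variety with an algebraic $G$-bundle, and its fundamental class in
$H_*(BG;\F_p)$ is that of the standard manifold.

By Lemma \ref{Adams}, these varieties and the odd-dimensional standard manifolds
generate $MU_*(BG)_{(p)}$. As $MU_*$ is concentrated in even degrees, the
varieties alone generate the even part. The image of $\rho_G$ is an
$MU_*$-submodule, so $\rho_G$ is surjective at $p$.

By Theorem \ref{Good}, this proves the theorem for $\Or_r$. It follows for
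$\SO_{2m+1}$, which is a retract of $\Or_{2m+1}=\SO_{2m+1}\times\mu_2$. If $G$ is
finite with Sylow subgroup $\mu_p^r$, then the transfer shows that
$MU_*(B\mu_p^r)\to MU_*(BG)$ is surjective at $p$, and we apply Theorem \ref{Good}
to $\mu_p^r$.
\end{proof}

\begin{ex}\label{Conic}
Let $\mu_2^2\subset\SO_3$ be the diagonal subgroup. The Stiefel--Whitney classes
restrict to $w_2=u_1^2+u_1u_2+u_2^2$ and $w_3=u_1u_2(u_1+u_2)$. The coefficient of
$u_1^5u_2^3$ in $w_2w_3^2$ is $1$. Since $L(3)\times L(2)=\R\Pb^5\times\R\Pb^3$,
the fourfold $Y(3,2)$ carries an $\SO_3$-bundle, that is, a smooth conic bundle,
with
$$\langle w_2w_3^2,[Y(3,2)]\rangle=1.$$
The class $w_3$ vanishes on $BT$, where $T$ is a maximal torus. So
$\omega_{4,T}\to\omega_{4,\SO_3}$ is not surjective.
\end{ex}

\subsection{The duality question}

Here we use Wilson's theorem \cite{Wi} that the map
$MU^*(B\GL_r)\to MU^*(B\Or_r)$ is surjective.

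\begin{thm}\label{Duality}
The duality map $\delta_G:\omega_{*,G}\to D_*(BG)$ is
\begin{enumerate}
\item not injective for $\Or_r$ with $r\geq2$ and for $\SO_r$ with $r\geq3$;
\item surjective for $\Or_r$ and for $\SO_{2m+1}$;
\item not surjective for $\SO_{2m}$ with $m\geq2$.
\end{enumerate}
For $\Or_r$ and $\SO_{2m+1}$, every torsion element of $MU_{2*}(BG)$ is the image
under $\rho_G$ of an element of $\ker\delta_G$.
\end{thm}
\begin{proof}
The group $D_*(BG)$ is torsion free. So $\delta_G$ kills every element whose
realization is torsion, and the last assertion follows from Theorem \ref{Milnor}.

(1) Consider
$$[\Pb^1,\Oc(1)\oplus\Oc(-1)\oplus\Oc^{r-2}]-[\Pb^1,\Oc^r].$$
Its realization lies in $\widetilde{MU}_2(BG)=H_2(BG;\Z)$, which is a finite group
for the groups in question. The realization is nonzero, because it pairs
nontrivially with $w_2$.

(2) By the retraction used above, it is enough to treat $\Or_r$. Let
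$m=\lfloor r/2\rfloor$, and let $T=\Gm^m$ be the common maximal torus of $\Or_r$
and $\Sp_{2m}$. The two resulting homomorphisms $T\to\GL_r$ are conjugate. Take
$\phi\in D_n(B\Or_r)$, and let $\phi'$ be its image in
$D_n(B\GL_r)=MU_{2n}(B\GL_r)$.

Let $c_k$ and $c_k^*$ be the Conner--Floyd Chern classes of the universal bundle and
of its dual. For odd $k$, the class $c_k-c_k^*$ has leading term $2c_k$. So with
rational coefficients, these classes and the $c_k$ with $k$ even form a system of
power series generators for the cobordism of $B\GL_r$. On $B\Sp_{2m}$ the former
vanish, and the latter restrict to a system of generators. The classes $c_k-c_k^*$
also vanish on $B\Or_r$, so $\phi'$ kills all their multiples. Hence a nonzero
multiple of $\phi'$ comes from $MU_{2n}(B\Sp_{2m})$.

The map $B\Sp_{2m}\to B\GL_r$ is split injective on integral homology. The
cokernel of the induced map on $MU_*$ is therefore torsion free, and $\phi'$ itself
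comes from $MU_{2n}(B\Sp_{2m})$. The map $BT\to B\Sp_{2m}$ is surjective on
integral homology, and hence on $MU_*$. So $\phi'$ comes from an element of
$MU_{2n}(BT)$. This element lifts to $\omega_{n,T}$, because $MU_*(BT)$ is
generated by products of projective spaces. Its image in $D_n(B\Or_r)$ agrees with
$\phi$ on all classes pulled back from $B\GL_r$, and so equals $\phi$ by Wilson's
theorem.

(3) Write $MU^*(BT)=MU^*[[t_1,\dots,t_m]]$. For $\alpha\in MU^*(B\SO_{2m})$, let
$\psi(\alpha)$ and $\psi'(\alpha)$ be the coefficients of $t_1t_2\cdots t_m$ and of
$t_1^2t_2\cdots t_m$ in $\alpha|_{BT}$. The Weyl group contains the element that
inverts the first two factors of $T$. So $\alpha|_{BT}$ is unchanged when $t_1$ and
$t_2$ are replaced by their formal inverses
$$\bar t=-t-[\Pb^1]\,t^2+\cdots.$$
Comparing the coefficients of $t_1^2t_2\cdots t_m$ gives
$$[\Pb^1]\,\psi(\alpha)=2\psi'(\alpha).$$
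The ring $MU^*/2$ is a domain in which $[\Pb^1]\neq0$. Hence $\psi(\alpha)$ is
always divisible by $2$, and $\psi/2$ is an element of $D_m(B\SO_{2m})$.

Let $\Lambda_+$ and $\Lambda_-$ be the two summands of the $m$th exterior power of
the standard representation. The Chern character of $\Lambda_+-\Lambda_-$ begins
with $\pm2^me$, where $e$ is the Euler class. So, up to sign, the $m$th Newton
polynomial in the Conner--Floyd Chern classes of $\Lambda_+-\Lambda_-$ is a class
$\alpha\in MU^{2m}(B\SO_{2m})$ whose image in rational cohomology is $\ell e$, with
$\ell=2^mm!$. The Euler class is integral, so every element of
$MU_{2m}(B\SO_{2m})$ pairs with $\alpha$ to a multiple of $\ell$. On the other
hand, $e$ restricts to $t_1\cdots t_m$ on $BT$, so $(\psi/2)(\alpha)=\ell/2$.
Therefore $\psi/2$ is not in the image of $\delta_G$.
\end{proof}

\begin{thebibliography}{LeeP}

\bibitem[Br]{Br} W.~Browder, \emph{Algebraic $K$-theory with coefficients
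$\Z/p$}, in: Geometric applications of homotopy theory I, Lecture Notes in
Math. 657, Springer, 1978, 40--84.

\bibitem[CE]{CE} E.~Calabi and B.~Eckmann, \emph{A class of compact, complex
manifolds which are not algebraic}, Ann. of Math. 58 (1953), 494--500.

\bibitem[EN]{EN} J.~A.~Eagon and D.~G.~Northcott, \emph{Ideals defined by
matrices and a certain complex associated with them}, Proc. Roy. Soc. London
Ser. A 269 (1962), 188--204.

\bibitem[FW]{FW} E.~M.~Friedlander and M.~E.~Walker, \emph{Comparing
$K$-theories for complex varieties}, Amer. J. Math. 123 (2001), 779--810.

\bibitem[Ha]{Ha} B.~Hanke, \emph{Bordism of elementary abelian groups via
inessential Brown--Peterson homology}, J. Topol. 9 (2016), 725--746.

\bibitem[JW]{JW} D.~C.~Johnson and W.~S.~Wilson, \emph{The Brown--Peterson
homology of elementary $p$-groups}, Amer. J. Math. 107 (1985), 427--453.

\bibitem[Kl]{Kl} S.~L.~Kleiman, \emph{The transversality of a general
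translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[LeeP]{LeeP} Y.-P.~Lee and R.~Pandharipande, \emph{Algebraic cobordism of
bundles on varieties}, J. Eur. Math. Soc. 14 (2012), 1081--1101;
arXiv:1002.1500.

\bibitem[LM]{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer,
2007.

\bibitem[LevP]{LevP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism
revisited}, Invent. Math. 176 (2009), 63--130.

\bibitem[LW]{LW} M.~Levine and C.~Weibel, \emph{Zero cycles and complete
intersections on singular varieties}, J. Reine Angew. Math. 359 (1985), 106--120.

\bibitem[Pr]{Pr} A.~Preygel, \emph{Algebraic cobordism of varieties with
$G$-bundles}, arXiv:1007.0224.

\bibitem[Ra]{Ra} D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy
groups of spheres}, Academic Press, 1986.

\bibitem[St]{St} R.~E.~Stong, \emph{Notes on cobordism theory}, Princeton
University Press, 1968.

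\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic
$K$-theory of schemes and of derived categories}, in: The Grothendieck
Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Wi]{Wi} W.~S.~Wilson, \emph{The complex cobordism of $BO_n$}, J. London
Math. Soc. (2) 29 (1984), 352--366.

\end{thebibliography}

\end{document}
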